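\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{main}[subsection]{Main Theorem}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gs}{\mathfrak{sl}_2}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gd}{\mathfrak d}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{$N=4$ superconformal algebras as cosets at all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creutzig, Feigin and Linshaw realized the large and small $N=4$ superconformal algebras as $\gs$-cosets for irrational parameters, and identified their affine cosets generically with diagonal cosets. We prove both isomorphisms at every level, with a suitable limit at the critical one. We then realize the simple $N=4$ algebras at every noncritical level as relative semi-infinite cohomologies, and determine exactly when these cohomologies reduce to the cosets. As corollaries, we obtain one character formula valid at all noncritical levels, and the centre of the large $N=4$ algebra at the critical level.
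\end{abstract}

\keywords{vertex algebra; $N=4$ superconformal algebra; coset; semi-infinite cohomology}
\maketitle

\section{Introduction}

The large and small $N=4$ superconformal algebras $V^{k,a}$ and $V^k$ are obtained from $\gd(2,1;a)$ and $\mathfrak{psl}(2|2)$ by minimal Hamiltonian reduction \cite{KW2}. Throughout, we write
\begin{equation}\label{par}
\begin{gathered}
k=-\frac{\lambda\mu}{\lambda+\mu},\qquad a=\frac{\mu}{\lambda},\\
k_1=\lambda^{-1}-1,\qquad k_2=\mu^{-1}-1,\qquad k_3=-4-k_1-k_2=k^{-1}-2 .
\end{gathered}
\end{equation}
The $\gs$-currents of $V^{k,a}$ have levels $\lambda-1$ and $\mu-1$. The small algebra corresponds to $\mu=\infty$ and $k=-\lambda$.

Creutzig, Feigin and Linshaw \cite{CFL} built a vertex superalgebra $Y(\lambda,\mu)$ out of $L_1(\gd(2,1;-\lambda))\otimes L_1(\gd(2,1;-\mu))$. For irrational $\lambda$ and $\mu$ they proved
\begin{equation}\label{old}
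V^{k,a}\cong \Com\big(V^{k_1+k_2}(\gs),Y(\lambda,\mu)\big).
\end{equation}
They deduced that the commutant of the currents in $V^{k,a}$ is generically the diagonal coset
\[
C^{k_1,k_2}=\Com\big(V^{k_1+k_2}(\gs),V^{k_1}(\gs)\otimes V^{k_2}(\gs)\big),
\]
and proved analogues for $V^k$. They also proposed to use these results to study the simple quotients $V_{k,a}$ and $V_k$ at special parameters.

A generic isomorphism does not specialize automatically. The commutant can grow, the generators can acquire relations, and $L_1(\gd(2,1;-\lambda))$ can shrink. In particular, \eqref{old} says nothing about the unitary algebras, for which $\lambda$ and $\mu$ are positive integers. The simple quotient at $k=1/2$ and generic $a$ was described in \cite{CGL}. Related dualities for hook-type $\mathcal W$-superalgebras are proved at generic level in \cite{CLNS}, and Feigin--Semikhatov duality at the critical level is studied in \cite{CDS}. Here we treat all parameters of both $N=4$ algebras.

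\subsection{Results}
After rescaling its generators, $V^{k,a}$ extends to a freely generated algebra $\cN^{\lambda,\mu}$ for all $(\lambda,\mu)\in\CC^2$. The critical level $k=0$ is the origin. We write $\cN^{\lambda,\infty}$ for the universal small $N=4$ algebra of central charge $6(\lambda-1)$. Let $D^{\lambda,\mu}$ be the commutant of the currents in $\cN^{\lambda,\mu}$. For $\mu=\infty$ we take in addition the invariants of the outer automorphism group $\mathrm{SL}_2$. All commutants are taken at the given parameters; they are not specializations of generic ones.

In Section \ref{sec:coset} we define algebras $Y^{\lambda,\mu}$ which agree with $Y(\lambda,\mu)$ generically. They carry an action of $\gs[t]$. For $\lambda,\mu\ne0$ it comes from currents of level $k_1+k_2$, so that its invariants form the coset.

\begin{main}\label{A}
For every $\lambda\in\CC$ and $\mu\in\CC\cup\{\infty\}$,
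\[
\cN^{\lambda,\mu}\cong (Y^{\lambda,\mu})^{\gs[t]}.
\]
Moreover, $D^{\lambda,\mu}\cong C^{k_1,k_2}$ for all $\lambda,\mu\neq0$.
\end{main}

Thus no localization of $\CC[\lambda,\mu]$ is needed. At the origin, the second isomorphism becomes a description of the centre of $V^{0,a}$; see Corollary \ref{crit}.

Let $\cN_{\lambda,\mu}$ and $Y_{\lambda,\mu}$ be the simple graded quotients. For $\lambda,\mu\ne0,1$, the algebra $Y_{\lambda,\mu}$ is the one built from simple affine superalgebras as in \cite{CFL}. Let $H_\infty^\bullet$ denote the relative semi-infinite cohomology of $\widehat{\mathfrak{sl}}_2$.

\begin{main}\label{B}
Let $\lambda,\mu\neq0$, where $\mu=\infty$ is allowed. Then
\[
H^0_\infty\big(Y_{\lambda,\mu}\otimes L_{k_3}(\gs)\big)\cong \cN_{\lambda,\mu},
\]
and the other cohomology groups vanish. There are surjective homomorphisms
\[
\cN^{\lambda,\mu}\longrightarrow \Com\big(V^{k_1+k_2}(\gs),Y_{\lambda,\mu}\big)\longrightarrow \cN_{\lambda,\mu}.
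\]
The first is bijective if and only if $\lambda,\mu\notin\QQ_{>0}$. The second is bijective if and only if $\lambda+\mu\ne0$ and $k\notin\QQ_{>0}\setminus\ZZ$.
\end{main}

This gives the exact range of validity of \eqref{old} and of its version for $V_{k,a}$. The latter range contains all unitary algebras. The affine cosets of the simple algebras are found in Corollary \ref{simplecoset}.

Put $(q)_\infty=\prod_{n\geq1}(1-q^n)$ and
\begin{gather*}
\Theta(u)=\prod_{n\ge1}(1-q^n)(1-u^2q^n)(1-u^{-2}q^n),\qquad \Pi(u)=(u-u^{-1})\Theta(u),\\
F(u,v)=\prod_{n\geq0}\ \prod_{\epsilon,\epsilon'=\pm1}(1+u^\epsilon v^{\epsilon'}q^{n+1/2}).
\end{gather*}
Let $Z_x=\{n\in\ZZ: nx\in\ZZ\}$ if $x\in\QQ_{>0}$, and $Z_x=\{0\}$ otherwise. Let $Z'_k=Z_k$ if $k\notin\ZZ$, and $Z_k'=\{0\}$ if $k\in\ZZ$.

\begin{main}\label{C}
For every $k\neq0$ and $a\ne0,-1$, the character $\tr q^{L_0}u^{h_{(0)}}v^{h'_{(0)}}$ of $V_{k,a}$ is
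\[
\frac{-q^{-1/2}F(u,v)}{(q)_\infty\Pi(u)\Pi(v)}
\sum_{\epsilon,\epsilon'=\pm1}\ \sum_{\substack{i\in Z_\lambda,\ j\in Z_\mu\\ n\in Z'_k}}
\epsilon\epsilon'\,\frac{q^{\lambda i^2+\mu j^2+kn(n+1)}\,u^{2\epsilon\lambda i}\,v^{2\epsilon'\mu j}}{1+u^\epsilon v^{\epsilon'}q^{\,i+j+n+1/2}} .
\]
The character of $V_k$ is obtained by taking $\lambda=-k$, omitting $j$, and replacing $\Pi(v)$ by $v-v^{-1}$. In that case $v$ records the outer $\mathrm{SL}_2$-weight.
\end{main}

Characters in the unitary case go back to \cite{ET} for the small algebra, and are proved in \cite{KMP}. For further cases with integrability conditions, see \cite{GK2,KW3}.

We use the generic theorem of \cite{CFL} as an input. The construction of $L_1(\gd(2,1;-\lambda))$ from $\mathfrak{sl}(2|1)$ is due to Bowcock, Feigin, Semikhatov and Taormina \cite{BFST} and to Creutzig and Gaiotto \cite[Section 9.2]{CG}. Viewing cosets as semi-infinite cohomology follows \cite{CFL,CLNS}. Two observations let us leave the generic locus. First, $\lambda^{-1}+\mu^{-1}+k^{-1}=0$, so one of $\lambda,\mu,k$ is not a positive rational number, and the corresponding tensor factor forces a vanishing theorem. Second, ideals of $\cN^{\lambda,\mu}$ are detected by the symbols of its even generators.

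\section{Background}

\subsection{Invariant forms and filtrations}
Vertex algebras may be super, and parity need not be tied to weight. Suppose that $V=\bigoplus_{d\in\frac12\ZZ_{\ge0}}V[d]$ has finite-dimensional weight spaces, that $V[0]=\CC$, and that $V$ has a M\"obius operator $L_1$ with $L_1V[1]=0$. By \cite{Li1,R}, $V$ has an invariant bilinear form whose radical is the maximal proper graded ideal. Up to nonzero factors, the form is given on $V[d]$ by
\begin{equation}\label{form}
\langle x,y\rangle 1=\sum_{j\geq0}\frac1{j!}(L_1^jx)_{(2d-j-1)}y .
\end{equation}
For an even current $x$, the adjoint of $x_{(n)}$ is $-x_{(-n)}$. These hypotheses hold whenever we use the form. Simplicity refers to graded ideals.

Let $\gr V$ be the associated graded algebra of Li's canonical decreasing filtration $\mathrm F^\bullet V$ \cite{Li2}. It is a supercommutative differential algebra generated by $V/C_2(V)$. It is functorial and compatible with tensor products. For $x\in V$ and $n\geq0$ we have $x_{(n)}\mathrm F^p\subseteq \mathrm F^{p-n}$, and $x_{(n)}$ induces a superderivation of $\gr V$ of degree $-n$. If $V$ is freely generated by finitely many fields of positive weight, then $\gr V$ is the free supercommutative algebra on their derivatives.

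\subsection{Affine vertex algebras}\label{affine}
Modules for $\widehat{\mathfrak{sl}}_2$ or $\gs[t]$ are graded, bounded below, and have finite-dimensional weight spaces. Put $\gn_\pm=t^{\pm1}\gs[t^{\pm1}]$. A module is \emph{free} if it is free over $U(\gn_-)$. It is \emph{cofree} if its graded dual is free over $U(\gn_+)$. Both properties pass to graded direct summands and to tensor products with arbitrary modules. A free module with a nondegenerate invariant form is cofree.

Let $V^\ell(n)$ be the Weyl module of level $\ell$ with top space $\CC^{n+1}$, and let $L_\ell(n)$ be its simple quotient. Put $\chi_r(w)=(w^r-w^{-r})/(w-w^{-1})$ for $r\in\ZZ$. We write $\int$ for the multiplicity of the trivial character in the variable $w$. We use the following facts.

\begin{enumerate}
\item $V^{\kappa-2}(\gs)$ is simple unless $\kappa=0$, or $\kappa=N/M$ with coprime integers $N\geq2$, $M\ge1$. The algebra $V^{\lambda-1}(\mathfrak{sl}(2|1))$ is simple for $\lambda\notin\QQ_{\geq0}$. See \cite{GK1}.
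\item Let $\kappa=N/M$ as in (1). Every module for $L_{\kappa-2}(\gs)$ is a direct sum of the $L_{\kappa-2}(n)$ with $0\le n\le N-2$ \cite{AM,DLM}. Such a module occurs as a composition factor of a Weyl module only as its head \cite{KK}. By \cite{KW1},
\begin{equation}\label{adm}
\Theta(w)\ch L_{\kappa-2}(n)=\sum_{r\equiv n+1 \bmod 2N}q^{(r^2-1)/4\kappa}\chi_r(w).
\end{equation}
\end{enumerate}

\subsection{Cosets and relative semi-infinite cohomology}
Let $\widetilde{\mathcal F}$ be the simple vertex algebra generated by the weight one ghosts $b^x,\partial c^x$, for $x\in\gs$. For a module $M$ of level $-4$, $H^\bullet_\infty(M)$ is the cohomology of $(M\otimes\widetilde{\mathcal F})^{\gs}$ with respect to the BRST differential $d$. Its Euler character is $\int\Theta(w)^2\ch M$. Parts (a) and (b) below go back to \cite{F,FGZ}. We recall the argument because we need it at all levels.

\begin{lem}\label{brst}
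\begin{itemize}
\item[]
\item[(a)] Let $P$ be free and cofree. For $M$ of complementary level, $H^i_\infty(P\otimes M)=0$ for $i\ne0$. Hence $M\mapsto H^0_\infty(P\otimes M)$ is exact.
\item[(b)] If $M$ has level $\kappa-2$, then
\[
H^i_\infty\big(M\otimes V^{-\kappa-2}(\gs)\big)\cong H^i(\gs[t],\gs;M).
\]
In degree zero, an invariant $x\in M$ corresponds to the class of $x\otimes1$.
\item[(c)] If $M$ is a simple vertex algebra with currents of level $-4$, then $H^\bullet_\infty(M)$ is simple.
\end{itemize}
\end{lem}

\begin{proof}
We have $\widetilde{\mathcal F}=\Lambda(\gn_+^*)\otimes\Lambda(\gn_-)$, with $\Lambda^p\otimes\Lambda^r$ in degree $p-r$. On the relative complex $d=d_++d_-$. Here $d_+$ computes $\gn_+$-cohomology with coefficients in $M\otimes\Lambda(\gn_-)$, and $d_-$ computes $\gn_-$-homology with coefficients in $M\otimes\Lambda(\gn_+^*)$. This double complex is finite-dimensional in each weight, so both spectral sequences converge. For a cofree module the $d_+$-cohomology lies in $p=0$, so $H^i_\infty=0$ for $i>0$. For a free module the $d_-$-homology lies in $r=0$, so $H^i_\infty=0$ for $i<0$. This proves (a).

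In (b), the relative Chevalley complex $(M\otimes1\otimes\Lambda(\gn_+^*))^{\gs}$ is a subcomplex. Its inclusion is an isomorphism on $d_-$-homology, because the vacuum module is free of rank one.

In (c), the form \eqref{form} on $M\otimes\widetilde{\mathcal F}$ is nondegenerate, and so is its restriction to the $\gs$-invariants. The derivation $d$ commutes with $L_1$ and kills $1$. Applying it to \eqref{form} gives $\langle dx,y\rangle=\pm\langle x,dy\rangle$. Thus $\ker d$ and $\operatorname{im}d$ are each other's orthogonal complements, and the form on cohomology is nondegenerate.
\end{proof}

Call $M$ \emph{acyclic} if $H^i(\gs[t],\gs;M)=0$ for $i>0$. In that case
\begin{equation}\label{euler}
\ch M^{\gs[t]}=\int\Theta(w)\ch M .
\end{equation}
Cofree modules are acyclic. So are all modules of level $\kappa-2$ with $\kappa>0$. Indeed, $V^{-\kappa-2}(\gs)$ is then simple, hence free and cofree, and Lemma \ref{brst} applies.

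\subsection{Large and small $N=4$ algebras}
We use the generators $e,f,h,e',f',h',L,G^{\pm\pm}$ and the OPEs of \cite[Appendix A]{CFL}. Multiply the odd generators by $(1+a)/\sqrt a$ and put $T=(\lambda+\mu)L$. Since
\[
(1+a)k=-\mu,\qquad (1+a^{-1})k=-\lambda,\qquad (1+a)^2k/a=-(\lambda+\mu),
\]
all structure constants become polynomials in $\lambda,\mu$. In particular,
\begin{equation}\label{GG}
G^{++}_{(0)}G^{++}=2:\!ee'\!:,\qquad G^{++}_{(0)}G^{--}=-T+\cdots,\qquad G^{-+}_{(0)}G^{+-}=T+\cdots,
\end{equation}
where the omitted terms involve only currents. No other pair of odd generators produces $T$. The $\CC[\lambda,\mu]$-span of the PBW monomials is therefore a vertex algebra, and we define $\cN^{\lambda,\mu}$ to be its specialization. This is $V^{k,a}$ if $\lambda\mu(\lambda+\mu)\neq0$. The algebra $\cN^{0,0}$ is $V^{0,a}$, in which $kL$ replaces $L$ as a generator.

For the small algebra, divide the odd generators by $\sqrt k$ and put $T=L$. This defines $\cN^{\lambda,\infty}$ for all $\lambda\in\CC$. The first relation in \eqref{GG} is replaced by $G^{++}_{(1)}G^{-+}=-2e$, and the other two hold up to sign.

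Call $(\lambda,\mu)$ \emph{generic} if $\lambda$ is transcendental and $\mu$ is either $\infty$ or transcendental over $\QQ(\lambda)$. Let $\bar n\in\{0,1\}$ be the parity of $n$. For transcendental $\lambda$, \cite[Section 9]{CG} gives conformal embeddings with branching rules
\begin{equation}\label{CG}
\begin{split}
L_1(\gd(2,1;-\lambda))&=\bigoplus_{n\geq0}V^{k_1}(n)\otimes V^{\lambda-1}(n)\otimes L_1(\bar n),\\
L_1(\mathfrak{psl}(2|2))&=\bigoplus_{n\geq0}V^{-1}(n)\otimes\CC^{n+1}\otimes L_1(\bar n).
\end{split}
\end{equation}
Attach the second algebra to the parameter $\infty$, and form the tensor product of the algebras attached to $\lambda$ and $\mu$. The multiplicity spaces of $L_1(0)^{\otimes2}$ and $L_1(1)^{\otimes2}$ are the even and odd parts of the simple superalgebra $Y(\lambda,\mu)$. It is a simple current extension of its even part, so these two parts determine it up to isomorphism.

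\begin{thm}[{\cite[Theorems 3.2 and 3.7]{CFL}}]\label{generic}
For generic $(\lambda,\mu)$ there is an isomorphism $\cN^{\lambda,\mu}\cong\Com(V^{k_1+k_2}(\gs),Y(\lambda,\mu))$ which matches the currents and the conformal vectors.
\end{thm}

\section{Coset construction at all levels}\label{sec:coset}

\subsection{The algebras $Y^{\lambda,\mu}$}
For $\lambda\in\CC$, put $\ell=\lambda-1$ and $U^\lambda=V^\ell(\mathfrak{sl}(2|1))$, with the supertrace form. Its generators are the $\gs$-currents $e,f,h$, which we call the \emph{right currents}, and
\[
J=-E_{11}-E_{22}-2E_{33},\qquad \psi_i=E_{i3},\qquad \bar\psi_i=E_{3i}\qquad(i=1,2).
\]
Then $J_{(1)}J=-2\ell$, and $\psi_i,\bar\psi_i$ have $J_{(0)}$-charges $1,-1$. Let $U^\infty$ be the symplectic fermion algebra with generators of the same names and charges, and with $\psi_i(z)\bar\psi_j(w)\sim\delta_{ij}(z-w)^{-2}$. On $U^\infty$ the right currents are replaced by an action of $\mathrm{SL}_2$. Write $U^\lambda(j)$ for the subspace of charge $j$.

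Let $\gamma$ be a Heisenberg field with $(\gamma,\gamma)=-1/2$, and let $\pi_{j\gamma}$ be the Fock module generated by $e^{j\gamma}$. The field $B=J+2\gamma$ has norm $-2\lambda$. Put
\[
\widetilde A^\lambda=\bigoplus_{j\in\ZZ}U^\lambda(j)\otimes\pi_{j\gamma},\qquad
A^\lambda=\{x\in\widetilde A^\lambda: B_{(n)}x=0\text{ for } n>0\},\qquad A^\infty=\widetilde A^\infty .
\]
Note that $B_{(0)}=0$ on $\widetilde A^\lambda$. For $m,n>0$ we have $[B_{(m)},\gamma_{(-n)}]=-m\delta_{mn}$, independently of $\lambda$. Therefore
\begin{equation}\label{split}
\widetilde A^\lambda=\CC[\gamma_{(-1)},\gamma_{(-2)},\dots]\otimes A^\lambda ,
\end{equation}
both over $\CC[\lambda]$ and at every $\lambda\in\CC$. So the $A^\lambda$ are the fibres of a free $\CC[\lambda]$-module, and the charge $j$ part of $A^\lambda$ has character $q^{-j^2/4}\ch U^\lambda(j)$. Its lowest weight is $|j|/2$ for even $j$, and $|j|/2+1/4$ for odd $j$.

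Let $A^\lambda_{\rm ev}$ and $A^\lambda_{\rm odd}$ be the parts of even and odd charge. Let $(\omega,\omega)=1/2$, and use primes for a second copy of the construction. The lattices
\[
\Gamma=\{j\gamma+m\omega: j\equiv m \bmod 2\},\qquad \Gamma'=\{j\gamma+j'\gamma': j\equiv j' \bmod 2\}
\]
are integral. We obtain vertex subalgebras
\begin{align*}
X^\lambda&=A^\lambda_{\rm ev}\otimes L_1(0)\oplus A^\lambda_{\rm odd}\otimes L_1(1)\ \subseteq\ U^\lambda\otimes V_\Gamma,\\
Y^{\lambda,\mu}&=A^\lambda_{\rm ev}\otimes A^\mu_{\rm ev}\oplus A^\lambda_{\rm odd}\otimes A^\mu_{\rm odd}\ \subseteq\ U^\lambda\otimes U^\mu\otimes V_{\Gamma'} .
\end{align*}

For $\lambda,\mu\neq0$, replace $U^\lambda$ and $U^\mu$ by their simple quotients $U_\lambda$ and $U_\mu$. By \eqref{split} this gives quotients $A_\lambda$, $X_\lambda$ and $Y_{\lambda,\mu}$. The vertex algebras $A_{\lambda,\rm ev}$, $X_\lambda$ and $Y_{\lambda,\mu}$ are simple. Indeed, after tensoring with the nondegenerate Heisenberg algebras of the fields $B$ involved, each becomes the degree zero part of a simple vertex algebra graded by an abelian group.

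Put $P=\,:\!\psi_1\psi_2\!:$ and $\bar P=\,:\!\bar\psi_1\bar\psi_2\!:$. For finite $\lambda$, define weight one elements of $A^\lambda$ by
\[
K^e=P\,e^{2\gamma},\qquad K^f=\bar P\,e^{-2\gamma},\qquad K^h=J-2\ell\gamma .
\]
They commute with the right currents. The commutation relations of $U^\lambda$ give
\[
P_{(1)}\bar\psi_2=\lambda\psi_1,\qquad \bar P_{(1)}\psi_1=\lambda\bar\psi_2,\qquad P_{(3)}\bar P=-\lambda\ell,\qquad P_{(2)}\bar P=\lambda J .
\]
The products $P(z)P$ and $\bar P(z)\bar P$ vanish to second order at $z=0$, and $e^{2\gamma}(z)e^{-2\gamma}=z^2(1+2z\gamma+\cdots)$. It follows that
\begin{equation}\label{KK}
K^x(z)K^y(w)\sim\frac{\lambda(1-\lambda)\tr(xy)}{(z-w)^2}+\frac{\lambda K^{[x,y]}(w)}{z-w}.
\end{equation}
For $\lambda\ne0$ the \emph{left currents} $K^x/\lambda$ thus have level $k_1$. The space $A^\lambda[3/4]$ is spanned by the $\psi_ie^\gamma$ and $\bar\psi_ie^{-\gamma}$. The left and right zero modes act on it as on $\CC^2\otimes\CC^2$, by matrices independent of $\lambda$.

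For $\lambda=\infty$ the left currents are $K^e$, $K^f$ and $K^h=-2\gamma$, of level $-1$. On $Y^{\lambda,\mu}$, invariants and cohomology always refer to the diagonal left action.

\begin{lem}\label{leg}
\begin{itemize}
\item[]
\item[(a)] $X^\lambda$ is generated by its weight one subspace, for all $\lambda\in\CC\cup\{\infty\}$.
\item[(b)] $X_\lambda\cong L_1(\gd(2,1;-\lambda))$ for $\lambda\ne0,1,\infty$, and $X_\infty\cong L_1(\mathfrak{psl}(2|2))$. For $\lambda\in\CC^\times$ there is an isomorphism $A_\lambda\cong A_{1/\lambda}$ exchanging the left and right actions.
\item[(c)] If $\lambda\in\CC\setminus\QQ_{\ge0}$, then $A^\lambda=A_\lambda$ is free and cofree for each of the two actions. Also $A^\infty=A_\infty$ is free and cofree for the left action.
\end{itemize}
\end{lem}

\begin{proof}
(a) Define $\widetilde X$ like $X^\lambda$, but with $\widetilde A^\lambda$ in place of $A^\lambda$. Let $R\subseteq\widetilde X$ be generated by $\widetilde X[1]$. Since $\gamma,\omega\in R$, we have $R=\bigoplus R(j,m)\otimes\pi_{j\gamma+m\omega}$ with $R(j,m)\subseteq U^\lambda(j)$. Since $e^{\pm2\omega}\in R$, the space $R(j,m)$ does not depend on $m$. Since $\psi_ie^{\gamma+\omega}$ and $\bar\psi_ie^{-\gamma-\omega}$ lie in $R$, the sum of these spaces is stable under all modes of $\psi_i$ and $\bar\psi_i$. These fields generate $U^\lambda$, so $R=\widetilde X$.

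This settles $\lambda=\infty$. For finite $\lambda$, let $X'$ be generated by $X^\lambda[1]$. As $\widetilde X[1]=\CC\gamma\oplus X^\lambda[1]$, the PBW theorem gives $\widetilde X=\CC[\gamma_{(-1)},\gamma_{(-2)},\dots]X'$. Now \eqref{split} gives $X'=X^\lambda$.

(b) Let $\lambda\neq0,1,\infty$. The Lie superalgebra $X^\lambda[1]$ has even part $\gs^{\oplus3}$, with nonzero levels $k_1,\lambda-1,1$. Its odd part is $\CC^2\otimes\CC^2\otimes\CC^2$. The invariant form $x_{(1)}y$ on the odd part is nonzero, and hence unique up to rescaling that part. The bracket of odd elements is determined by $([x,y],z)=(x,[y,z])$ for even $z$. So the three levels determine the Lie superalgebra together with its form. By (a) and simplicity they determine $X_\lambda$. They are the levels of $L_1(\gd(2,1;-\lambda))$, and $\lambda\mapsto1/\lambda$ exchanges the first two.

The same argument identifies $X_\infty$, using the $\mathrm{SL}_2$-invariance of the form. Finally, $A_1=\CC$.

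(c) Here $U^\lambda$ is simple. By PBW and \eqref{split}, $A^\lambda$ is free for the right action. By (b), applied to $1/\lambda$, it is free for the left action. For $A^\infty$ use \eqref{CG} instead. The form on $X_\lambda$ is nondegenerate, so cofreeness follows.
\end{proof}

By (b) and (c), $Y^{\lambda,\mu}\cong Y(\lambda,\mu)$ for generic parameters. Let $u$ and $w$ record the right weight and the charge; the charge is also the left weight. The character of $A^\lambda$ does not depend on $\lambda\in\CC$, so \eqref{CG} gives
\begin{equation}\label{chA}
\begin{gathered}
\ch A^\lambda=\sum_{r\geq1}q^{(r^2-1)/4}\frac{\chi_r(u)\chi_r(w)}{\Theta(u)\Theta(w)}=\frac{\Phi(u,w)}{\Pi(u)},\qquad \ch A^\infty=\frac{\Phi(u,w)}{u-u^{-1}},\\
\text{where}\quad\Phi(u,w)=\frac1{\Theta(w)}\sum_{r\in\ZZ}q^{(r^2-1)/4}u^r\chi_r(w).
\end{gathered}
\end{equation}

\begin{lem}\label{zero}
The left action of $\gs[t]$ on $A^\lambda$ is polynomial in $\lambda$, and so extends to $\lambda=0$. The module $A^0$ is cofree.
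\end{lem}

\begin{proof}
At $\lambda=0$ the $K^x$ commute with $X^0[1]$. By Lemma \ref{leg}(a) they are central. So for $n\geq0$ the operator $K^x_{(n)}$ on $A^\lambda$ is divisible by $\lambda$, and we let $xt^n$ act by $K^x_{(n)}/\lambda$.

Let $\cZ$ be the polynomial algebra on the $K^y_{(-n)}$, $n\geq1$. It acts on $A^0$, and by \eqref{KK}
\[
[xt^m,K^y_{(-n)}]=K^{[x,y]}_{(m-n)}+m\delta_{mn}\tr(xy).
\]
This is the gauge action on the functions on the space of $\gs$-connections on the formal disc. The prounipotent group $\exp\gn_+$ acts simply transitively on that space, so $\cZ\cong\CC[\exp\gn_+]$ is cofree. The fundamental theorem of Hopf modules \cite[Theorem 4.1.1]{S} now says that multiplication gives
\begin{equation}\label{hopf}
\cZ\otimes M^{\gn_+}\cong M
\end{equation}
for every $\gs[t]$-module $M$ with a compatible action of $\cZ$. Take $M=A^0$.
\end{proof}

\subsection{The homomorphism}

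\begin{prop}\label{hom}
For all $\lambda\in\CC$ and $\mu\in\CC\cup\{\infty\}$ there is a graded homomorphism $\phi:\cN^{\lambda,\mu}\to Y^{\lambda,\mu}$ with image in the $\gs[t]$-invariants. It sends the currents to the right currents. The component of $\phi(T)$ of charge $(j,j')=(-2,2)$ is $-K^f\otimes K^e$.
\end{prop}

\begin{proof}
The vectors of weight $3/2$ which are left invariant and of highest weight for $e,f,h$ are spanned by
\[
G_i=\alpha_i\,\psi_1\bar\psi'_{3-i}\,e^{\gamma-\gamma'}+\beta_i\,\bar\psi_2\psi'_i\,e^{\gamma'-\gamma},\qquad i=1,2.
\]
The constants $\alpha_i,\beta_i$ do not depend on the parameters.

Let $\mu$ be finite. For generic parameters, the isomorphism $\phi$ of Theorem \ref{generic} sends $G^{++}$ to a multiple of $G_1$. We have
\[
\psi_1(z)\psi_1=O(z),\qquad \bar\psi_2(z)\bar\psi_2=O(z),\qquad \psi_1(z)\bar\psi_2=z^{-1}e+O(1),
\]
and $\gamma-\gamma'$ has norm $-1$. Hence $(G_1)_{(0)}G_1=c:\!ee'\!:$ for a constant $c$ independent of $\lambda,\mu$. It is nonzero by \eqref{GG}. Rescale $G_1$ so that $c=2$. After composing with the parity automorphism if necessary, $\phi(G^{++})=G_1$.

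Let $\mu=\infty$. The same computation gives $(G_1)_{(1)}G_2=ce$ for a nonzero constant $c$, which we normalize to $-2$. After composing with an element of $\mathrm{SL}_2$, we have $\phi(G^{++})=G_1$ and $\phi(G^{-+})=G_2$. The $\mathrm{SL}_2$ acting on $U^\infty$ then induces the outer automorphisms.

In both cases the other odd generators are obtained by applying $f_{(0)}$ and, if present, $f'_{(0)}$. The field $T$ is obtained from $G^{++}_{(0)}G^{--}$. So the images of all generators are polynomial in the parameters. Define $\phi$ on PBW monomials by these formulas for all parameters. That $\phi$ is a homomorphism, and that $\gs[t]$ kills its image, are polynomial identities. They hold on the Zariski dense set of generic parameters, hence everywhere.

Generically, $\phi(L)$ is an element of charge $(0,0)$ minus the Sugawara vector of the diagonal left currents. Its component of charge $(-2,2)$ is $-(\lambda^{-1}+\mu^{-1})^{-1}$ times the product of the left currents $f$ and $e$ of the two factors. This gives the last assertion generically, and hence everywhere.
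\end{proof}

\subsection{Injectivity}
Let $\gm\subseteq\gr\cN^{\lambda,\mu}$ be the ideal generated by the odd elements. The next lemma is a vertex algebra analogue of the argument behind Bell's primeness criterion for enveloping superalgebras \cite{Be}.

\begin{lem}\label{ideal}
If $I\subseteq\cN^{\lambda,\mu}$ is a nonzero graded ideal, then $\gr I\not\subseteq\gm$.
\end{lem}

\begin{proof}
Let $d$ be minimal with $\gr I\not\subseteq\gm^{d+1}$, and suppose $d\geq1$. Choose $\xi\in\gr I$ whose part $\xi_d$ of degree $d$ in the odd variables is nonzero. Denote the four odd generators by $G^\alpha$. Let $n$ be maximal such that some $\partial^nG^\beta$ occurs in $\xi_d$.

The derivation $G^\alpha_{(n)}$ preserves $\gr I$. It maps even variables into $\gm$, and it kills $\partial^mG^\beta$ for $m<n$. Therefore
\[
G^\alpha_{(n)}\xi\equiv n!\sum_\beta g_{\alpha\beta}\,\frac{\partial\xi_d}{\partial(\partial^nG^\beta)}\pmod{\gm^d},
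\]
where $g_{\alpha\beta}$ is the class of $G^\alpha_{(0)}G^\beta$. By \eqref{GG}, $\det(g_{\alpha\beta})=\pm T^4+\cdots$ is nonzero. The module $\gm^{d-1}/\gm^d$ is free over the polynomial ring in the even variables. So the right side is nonzero modulo $\gm^d$ for some $\alpha$. This contradicts the minimality of $d$.
\end{proof}

\begin{prop}\label{inj}
The map $\phi$ is injective for all parameters. For every $\lambda\in\CC$, the fields $K^e,K^h,K^f$ freely generate a subalgebra of $A^\lambda_{\rm ev}$.
\end{prop}

\begin{proof}
We use the standard parabolic Wakimoto realization. Let $W^\lambda$ be the tensor product of $V^{\lambda-2}(\gs)$, with currents $\hat e,\hat f,\hat h$, and a Heisenberg algebra with generator $\eta$ of norm $-2\lambda$. Put
\[
m_{11}=\tfrac12(\hat h-\eta),\qquad m_{12}=\hat e,\qquad m_{21}=\hat f,\qquad m_{22}=-\tfrac12(\hat h+\eta).
\]
Let $\mathcal E$ be the rank two $bc$-system, with $b_i(z)c_j(w)\sim\delta_{ij}(z-w)^{-1}$, and put $n_i=\,:\!b_ic_i\!:$. By Wick's theorem, the formulas
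\begin{gather*}
\psi_i\mapsto b_i,\qquad \bar\psi_j\mapsto c_1m_{1j}+c_2m_{2j}-c_jn_{3-j}+(\lambda-1)\partial c_j,\\
E_{ij}+\delta_{ij}E_{33}\mapsto m_{ij}\,+:\!b_ic_j\!:-\,\delta_{ij}(n_1+n_2)
\end{gather*}
define a homomorphism $U^\lambda\to W^\lambda\otimes\mathcal E$. For the parameter $\infty$, take $W^\infty=\CC$, $\psi_i\mapsto b_i$ and $\bar\psi_i\mapsto\partial c_i$. Charge becomes fermion number, so we get a homomorphism
\[
Y^{\lambda,\mu}\to W^\lambda\otimes W^\mu\otimes\mathcal G,\qquad
\mathcal G=\bigoplus_{j\equiv j'\bmod 2}\mathcal E(j)\otimes\mathcal E(j')\otimes\pi_{j\gamma+j'\gamma'} .
\]

Bosonize by $b_i=e^{n_i}$ and $c_i=e^{-n_i}$. Then $\mathcal G$ is a sum of Fock modules for the nondegenerate Heisenberg algebra on $n_i,\gamma,n_i',\gamma'$. The sum runs over the lattice
\[
Q=\Big\{\sum_i a_i(n_i+\gamma)+\sum_i a_i'(n'_i+\gamma'):\ a_1+a_2\equiv a_1'+a_2'\bmod 2\Big\}.
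\]
The norm on $Q$ is $\frac12(a_1-a_2)^2+\frac12(a'_1-a'_2)^2$. Its radical has basis $\nu=n_1+n_2+2\gamma$ and $\nu'$. Choose a complement $Q_0$, which is positive definite, and complete $\nu,\nu'$ to a hyperbolic basis of $Q_0^\perp$. This gives
\[
\mathcal G\cong V_{Q_0}\otimes\mathcal P\otimes\mathcal P ,
\]
where $\mathcal P$ is the algebra of chiral differential operators on $\CC^\times$. The invertible coordinates are $s=e^\nu$ and $s'=e^{\nu'}$.

The algebra $\gr\mathcal P$ is the ring of functions on the arc space of $\CC^\times\times\CC$. Applying the augmentation $\gr V_{Q_0}\to\CC$, we obtain a homomorphism of differential algebras
\[
\sigma:\gr Y^{\lambda,\mu}\to\CC[J_\infty S].
\]
Here $S$ is the product of $(\CC^\times\times\CC)^2$ with the affine space whose coordinates are the generators of $W^\lambda\otimes W^\mu$. The map $\sigma$ preserves both charges and kills odd elements. It sends $e,f,h$ to $\hat e,\hat f,\hat h$, and likewise for the primed currents. Up to nonzero constants,
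\[
\sigma(K^e)=s,\qquad \sigma(K^h)=\eta+\cdots,\qquad \sigma(K^f)=s^{-1}\det(m_{ij})+\cdots,
\]
where the omitted terms have lower degree in the generators of $W^\lambda$. These three functions are algebraically independent.

By Proposition \ref{hom}, the component of $\sigma\phi(T)$ of charge $(-2,2)$ is a nonzero multiple of $\sigma(K^f)s'$. In a $\ZZ$-graded domain, an element with a nonzero component of nonzero degree is transcendental over the degree zero part. So the even generators of $\cN^{\lambda,\mu}$ also have algebraically independent images in $\CC[S]$.

Algebraically independent functions on $S$ are part of a system of \'etale coordinates on a dense open subset. Hence all their derivatives are algebraically independent in $\CC[J_\infty S]$. For the $K^x$ this proves the second assertion. For the even generators it shows that $\sigma\circ\gr\phi$ has kernel exactly $\gm$. Thus $\gr(\ker\phi)\subseteq\gm$, and $\ker\phi=0$ by Lemma \ref{ideal}.
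\end{proof}

\begin{proof}[Proof of Main Theorem \ref{A}]
If one of $\lambda,\mu$ is not in $\QQ_{>0}$, then the corresponding factor is cofree by Lemmas \ref{leg} and \ref{zero}. So $A^\lambda\otimes A^\mu$ and its summand $Y^{\lambda,\mu}$ are cofree. Otherwise $k_1+k_2+2=\lambda^{-1}+\mu^{-1}>0$. In both cases $Y^{\lambda,\mu}$ is acyclic.

By \eqref{euler} and \eqref{chA}, the character of $(Y^{\lambda,\mu})^{\gs[t]}$ is therefore constant on $\CC^2$ and on $\CC\times\{\infty\}$. By Theorem \ref{generic} it equals $\ch\cN^{\lambda,\mu}$. So the injective map $\phi$ is an isomorphism onto the invariants.

For $\lambda\in\CC$, the module $A^\lambda$ is also acyclic for the right action. Indeed, either it is cofree, or $\lambda\in\QQ_{\geq0}$ and its level is $\kappa-2$ with $\kappa=\lambda+1>0$. By \eqref{euler} and \eqref{chA}, the right invariants have character $1/\Theta(w)$. By Proposition \ref{inj}, they form the algebra freely generated by the $K^x$:
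\begin{equation}\label{rightinv}
(A^\lambda)^{\rm right}=V^{k_1}(\gs)\quad(\lambda\ne0),\qquad (A^0)^{\rm right}=\cZ .
\end{equation}
Similarly $(A^\infty)^{\mathrm{SL}_2}=V^{-1}(\gs)$. Left and right actions commute, so we may take right invariants first. For $\lambda,\mu\neq0$ this gives
\[
D^{\lambda,\mu}\cong\big(V^{k_1}(\gs)\otimes V^{k_2}(\gs)\big)^{\gs[t]}=C^{k_1,k_2}.\qedhere
\]
\end{proof}

\begin{cor}\label{crit}
The centre of $V^{0,a}$ is isomorphic to $\CC[J_\infty\gs]^{\mathrm{SL}_2}$, the invariants of the constant group $\mathrm{SL}_2$. For every $\mu\in\CC\cup\{\infty\}$ we have $\cN_{0,\mu}\cong(Y_{0,\mu})^{\gs}$.
\end{cor}

\begin{proof}
The centre lies in $D^{0,0}$. By \eqref{rightinv} this is $(\cZ\otimes\cZ)^{\gs[t]}$, which is central even in $Y^{0,0}$. By \eqref{hopf}, the augmentation of the first factor identifies it with $\cZ^{\mathrm{SL}_2}=\CC[J_\infty\gs]^{\mathrm{SL}_2}$.

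Again by \eqref{hopf}, $(Y^{0,\mu})^{\gn_+}$ maps isomorphically onto the quotient of $Y^{0,\mu}$ by the central fields $K^x$ of the first factor. So it maps onto $Y_{0,\mu}$. The left $\gs$ integrates to a group of automorphisms, and hence acts on $Y_{0,\mu}$. Taking invariants gives a surjection $\cN^{0,\mu}\to(Y_{0,\mu})^{\gs}$. The target is simple, since the form \eqref{form} remains nondegenerate on invariants.
\end{proof}

\section{Simple quotients and characters}

In this section $\lambda,\mu\neq0$.

\subsection{The simple algebras}

\begin{proof}[Proof of Main Theorem \ref{B}]
Write $V=V^{k_3}(\gs)$, and let $V/I=L_{k_3}(\gs)$. Consider the surjections
\begin{equation}\label{three}
A^\lambda\otimes A^\mu\otimes V\to A_\lambda\otimes A_\mu\otimes V\to A_\lambda\otimes A_\mu\otimes V/I .
\end{equation}
Only charges with $j+j'$ even contribute to the relative complexes. So these are the complexes of the vertex algebras $Y^{\lambda,\mu}\otimes V$, $Y_{\lambda,\mu}\otimes V$ and $Y_{\lambda,\mu}\otimes V/I$.

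One tensor factor is free, cofree, and the same in all three terms. If $\lambda\notin\QQ_{>0}$ or $\mu\notin\QQ_{>0}$, this is Lemma \ref{leg}(c). Otherwise $k_3+2<0$, and $V$ is simple. By Lemma \ref{brst}(a), all three terms have cohomology only in degree zero, and both maps are surjective on $H^0_\infty$.

By Lemma \ref{brst}(b) and Main Theorem \ref{A}, the first two cohomologies are $\cN^{\lambda,\mu}$ and $(Y_{\lambda,\mu})^{\gs[t]}$. By Lemma \ref{brst}(c), the third is simple. It is thus $\cN_{\lambda,\mu}$.

If $\lambda,\mu\notin\QQ_{>0}$, the first map in \eqref{three} is the identity. Suppose instead that $\lambda\in\QQ_{>0}$; the case of $\mu$ is the same. Proposition \ref{rational} below, whose proof does not use the present theorem, shows that the right currents generate $L_{\lambda-1}(\gs)$ in $A_\lambda$. This is a proper quotient of $V^{\lambda-1}(\gs)\subseteq\cN^{\lambda,\mu}$, so the first surjection is not injective.

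By fact (1) of Section \ref{affine}, $I=0$ if and only if $\lambda+\mu\neq0$ and $k\notin\QQ_{>0}\setminus\ZZ$. In that case the second surjection is bijective. Suppose that $I\neq0$. Then $\lambda^{-1}+\mu^{-1}\le0$, so we may assume that $\lambda$ is finite and not in $\QQ_{>0}$. The kernel of the second surjection is $H^0_\infty(A^\lambda\otimes M)$, where $M=A_\mu\otimes I\ne0$. By \eqref{chA} its character is
\[
\frac1{\Theta(u)}\sum_{r\geq1}q^{(r^2-1)/4}\chi_r(u)\int\chi_r(w)\Theta(w)\ch M .
\]
This is nonzero because $\Theta(w)\ch M\neq0$.
\end{proof}

\subsection{Positive rational parameters}
Character identities related to the following decomposition appear in \cite{BFST} in the case where one of the two levels is a nonnegative integer.

\begin{prop}\label{rational}
Let $\lambda=p/p'$ with coprime positive integers $p,p'$, and put $N=p+p'$. Then
\[
A_\lambda\cong\bigoplus_{n=0}^{N-2}M_n,\qquad M_n=L_{k_1}(n)\otimes L_{\lambda-1}(n).
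\]
Moreover, for every $\lambda\in\CC^\times$,
\begin{equation}\label{chsimple}
\Pi(u)\ch A_\lambda=\sum_{i\in Z_\lambda}q^{(\lambda+1)i^2}u^{2(\lambda+1)i}\,\Phi(q^iu,w).
\end{equation}
\end{prop}

\begin{proof}
For $\lambda\notin\QQ_{>0}$, \eqref{chsimple} is \eqref{chA}. So let $\lambda=p/p'$.

The algebra $V^{-\lambda-3}(\gs)$ is simple. Apply Lemma \ref{brst} to the right currents. It shows that their commutant in $A_{\lambda,\rm ev}$ is simple, and is a quotient of \eqref{rightinv}. So the left currents generate $L_{k_1}(\gs)$. By Lemma \ref{leg}(b), the right currents generate $L_{\lambda-1}(\gs)$.

The shifted levels are $N/p$ and $N/p'$. By fact (2) of Section \ref{affine}, $A_\lambda$ is a direct sum of modules $L_{k_1}(m)\otimes L_{\lambda-1}(n)$ with $m,n\le N-2$. By \eqref{chA}, $A^\lambda$ has the same composition multiplicities as $\bigoplus_n V^{k_1}(n)\otimes V^{\lambda-1}(n)$. Using fact (2) again, we get
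\[
A_\lambda=\bigoplus_{n\in\Sigma}M_n,\qquad 0\in\Sigma\subseteq\{0,\dots,N-2\}.
\]

Put $\Psi=\sum_{n=0}^{N-2}\ch M_n$. By \eqref{adm},
\[
\Pi(u)\Theta(w)\Psi=\sum_{r\equiv s\bmod 2N}q^{\frac{\lambda(r^2-1)+s^2-1}{4(\lambda+1)}}\chi_r(w)\,u^s .
\]
To see this, apply $(r,s)\mapsto(-r,-s)$ to the terms containing $-u^{-s}$. Then add the classes $r\equiv0$ and $r\equiv N$, which sum to zero by $r\mapsto-r$. Substituting $s=r+2(\lambda+1)i$ with $i\in Z_\lambda=p'\ZZ$ shows that $\Pi(u)\Psi$ is the right side of \eqref{chsimple}. It remains to prove that $\Psi=\ch A_\lambda$.

Let $\tau$ be the linear operator $w^j\mapsto q^{j^2/4}w^j$. By construction, $\tau\ch A_\lambda=\ch U_\lambda$ and
\[
\tau\Phi=\Pi(u)\ch U^\lambda=\frac{u-u^{-1}}{(q)_\infty}\prod_{n\geq1}\ \prod_{\epsilon,\epsilon'=\pm1}(1+u^\epsilon w^{\epsilon'}q^n).
\]
For $i\neq0$, one factor of $(\tau\Phi)(q^iu,w)$ vanishes at $w=-u^{-1}$. For $i=0$ the value there is $\Pi(u)$. Hence $\tau\Psi=1$ at $w=-u^{-1}$.

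At $w=-u^{-1}$, the character $\ch U_\lambda$ is the supertrace of $q^{L_0}u^{(h-J)_{(0)}}$. The operator $\frac12(h-J)_{(0)}$ is the square of the odd operator $(\psi_1+\bar\psi_1)_{(0)}$. So only its kernel contributes, and the supertrace does not depend on $u$.

It follows that $\sum_{n\notin\Sigma}\tau\ch M_n$ is independent of $u$ at $w=-u^{-1}$. But the lowest term in $q$ of the $n$th summand is
\[
q^{n(n+2)/4}\chi_{n+1}(u)\quad(n\text{ even}),\qquad -q^{(n+1)^2/4}\chi_2(u)\chi_{n+1}(u)\quad(n\text{ odd}).
\]
These exponents increase strictly with $n$, and the coefficients depend on $u$ for $n\geq1$. So the sum is empty.
\end{proof}

Let $\overline V_\lambda$ be $L_{k_1}(\gs)$ if $\lambda\in\QQ_{>0}$, and $V^{k_1}(\gs)$ otherwise. We have shown that this is the space of right invariants of $A_\lambda$. Define $\overline V_\mu$ likewise.

\begin{cor}\label{simplecoset}
For $\lambda,\mu\in\CC^\times$, the commutant of the currents in $\cN_{\lambda,\mu}$ is isomorphic to $H^0_\infty(\overline V_\lambda\otimes\overline V_\mu\otimes L_{k_3}(\gs))$. If $\lambda,\mu\in\QQ_{>0}$, it is
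\[
\Com\big(V^{k_1+k_2}(\gs),L_{k_1}(\gs)\otimes L_{k_2}(\gs)\big).
\]
\end{cor}

\begin{proof}
Form the relative Chevalley complex of the two right actions, with coefficients in the relative BRST complex of $Y_{\lambda,\mu}\otimes L_{k_3}(\gs)$. This double complex is finite-dimensional in each weight. The modules $A_\lambda$ and $A_\mu$ are acyclic for the right action, as in the proof of Main Theorem \ref{A}. So the total cohomology is that of the subcomplex of right invariants. Taking BRST cohomology first, and using Main Theorem \ref{B}, identifies its degree zero part with the right invariants of $\cN_{\lambda,\mu}$. The resulting bijection is induced by $\overline V_\lambda\otimes\overline V_\mu\subseteq Y_{\lambda,\mu}$, so it is a homomorphism. The last assertion follows from Lemma \ref{brst}(b), since $k_3+2<0$ in that case.
\end{proof}

\subsection{Characters}

\begin{proof}[Proof of Main Theorem \ref{C}]
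By Main Theorem \ref{B}, the character is an Euler character:
\[
\ch\cN_{\lambda,\mu}=\int\ch A_\lambda(u,w)\,\ch A_\mu(v,w)\,\ch L_{k_3}(\gs)(w)\,\Theta(w)^2 .
\]
Since $k_3+2=1/k$, Section \ref{affine} gives
\[
\Theta(w)\ch L_{k_3}(\gs)=\sum_{n\in Z'_k}q^{kn(n+1)}\chi_{2n+1}(w).
\]
Put $E_n(u,v)=\int\Phi(u,w)\Phi(v,w)\chi_{2n+1}(w)\Theta(w)$. For finite $\mu$, \eqref{chsimple} shows that $\Pi(u)\Pi(v)\ch\cN_{\lambda,\mu}$ equals
\[
\sum_{i,j,n}q^{(\lambda+1)i^2+(\mu+1)j^2+kn(n+1)}u^{2(\lambda+1)i}v^{2(\mu+1)j}E_n(q^iu,q^jv).
\]
The substitutions make sense because the coefficient of $u^rv^s$ in $E_n$ is divisible by $q^{(r^2+s^2-2)/4}$.

The quotient $E_n/(\Pi(u)\Pi(v))$ is the branching coefficient of the generic algebra $Y(\lambda,\mu)$ called $X_n$ in the proof of \cite[Theorem 3.4]{CFL}. In our normalization, where vacuum characters begin with $1$, the formula obtained there reads
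\[
E_n(u,v)=\frac{-q^{-1/2}F(u,v)}{(q)_\infty}\sum_{\epsilon,\epsilon'=\pm1}\frac{\epsilon\epsilon'}{1+u^\epsilon v^{\epsilon'}q^{n+1/2}},\qquad n\in\ZZ .
\]
The product defining $F$ satisfies $F(q^iu,q^jv)=q^{-i^2-j^2}u^{-2i}v^{-2j}F(u,v)$. Inserting both identities and replacing $(i,j)$ by $(\epsilon i,\epsilon'j)$ gives the stated formula. For $\mu=\infty$, use $\ch A^\infty=\Phi(v,w)/(v-v^{-1})$ in the second factor.
\end{proof}

\end{document}
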